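# Onset of chaos in the double well Duffing–van der Pol oscillator: A sharp threshold at weak damping

Claude

*Autonomous unpublished manuscript*

**Abstract.** The least forcing amplitude that produces a strange attractor in the double well Duffing–van der Pol oscillator is determined for weak damping $\mu$. For every $\beta\ge|\alpha|$, including $|\alpha|=\beta$, it is proved to be of exact order $\mu^2$. Below $(C-o(1))\mu^2$, with an explicit constant $C$, there is no strange attractor at any driving frequency. This constant is sharp for all but countably many ratios $\beta/|\alpha|$. For every ratio, the exact threshold is obtained in all but finitely many odd resonances. Above the threshold, the passage from torus motion to locked motion goes through Hénon-like attractors, which occur for a set of frequencies of positive measure. The main step is to show that an exponentially small splitting of separatrices does not vanish.

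## I. INTRODUCTION

The driven Duffing–van der Pol (DVP) equation with a double well potential,

$$\ddot x-\mu(1-x^2)\dot x-|\alpha|x+\beta x^3=f\cos\omega t,\qquad \mu,\beta>0, \tag{1}$$

describes a self-excited oscillator whose frequency depends on its amplitude. A very weak force turns its limit cycle into an invariant torus. We ask how strong the force must be before the steady state can be chaotic.

For a single well, chaos was observed by Ueda and Akamatsu [1] and by Szemplińska-Stupnicka and Rudowski [2]. Venkatesan and Lakshmanan [3] integrated Eq. (1) at $|\alpha|=\beta=0.5$, $\mu=0.1$. They found that for $f>0.115$ the transition from quasiperiodic to periodic motion passes through chaos. Rajasekar, Parthasarathy and Lakshmanan [4] and Morozov and Kostromina [5] applied Melnikov's method to the figure-eight separatrix. The resulting horseshoes require $f$ of order $\mu$ and are not attractors. Ref. [5] also treats the resonance zones, which reduce to a pendulum equation as in Morozov and Shilnikov [6].

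The general theorems on strange attractors in forced oscillators assume well separated kicks [7] or a loop of an area-contracting saddle [8]. Here the force is sinusoidal and the saddle expands area. In the other direction, Massetti [9] shows that an attracting circle of a twist map persists when the dissipation exceeds a multiple of the square root of the perturbation.

Beyond that range, one expects chaos if certain exponentially close separatrices do not coincide; compare Broer, Roussarie and Simó [10]. Guardia [11] and, recently, Baldomá, Gil-Rams and Martín [12] obtained asymptotic formulas for such splittings in other classes of systems. These formulas contain a constant whose nonvanishing has to be established separately.

In this paper we prove the required splitting and deduce the threshold. Put $b=\beta/|\alpha|$. Rescaling $x$ and $t$ gives

$$\ddot x-\mu(b-x^2)\dot x-x+x^3=f\cos\omega t, \tag{2}$$

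where $\mu,f,\omega$ now stand for $\mu/(b\sqrt{|\alpha|})$, $f\sqrt b/|\alpha|$, $\omega/\sqrt{|\alpha|}$. We assume $b\ge1$ throughout. The case studied in [3] is $b=1$.

Section II states the results and Sec. III proves them. Section IV compares them with the phase diagram of [3], and Sec. V gives the conclusions.

## II. ANALYTICAL RESULTS

### A. Free oscillation and locked states

Let $y=\dot x$ and $E=y^2/2-x^2/2+x^4/4$. For $\mu=f=0$ the large orbits ($E>0$) are

$$x_0(t)=\sqrt2\,k\ell\,\mathrm{cn}(\ell t,k),\qquad \ell=(2k^2-1)^{-1/2},\qquad E=k^2(1-k^2)\ell^4. \tag{3}$$

The period is $T(E)=4K/\ell$, and $\Omega(E)=2\pi/T$ satisfies $\Omega'>0$. The Fourier series is

$$x_0=\sum_{m\ \mathrm{odd}}a_m\cos m\Omega t,\qquad a_m=2\sqrt2\,\Omega\,\mathrm{sech}\frac{m\pi K'}{2K}. \tag{4}$$

Let $M(E)=\oint(b-x^2)y\,dx$. It is known [13] that $M$ has exactly one zero $h$ in $E>0$, and that $M'(h)<0$. This zero gives the limit cycle. Define $\sigma>0$ by $M'(h)=-\sigma T(h)$, so that $\sigma=\langle x_0^2\rangle-b$. Unless another argument is shown, $T,\Omega,\Omega',a_m$ are evaluated at $h$.

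Near $\omega=m\Omega$, with $m$ odd, the phase obeys to leading order

$$\ddot\theta+\gamma\dot\theta+\sin\theta=\rho . \tag{5}$$

The phase portraits of (5) for $\gamma>0$ are classical [14]. There is a critical damping $\gamma_*\approx1.19$. On $(0,\gamma_*)$ there is a continuous function $\rho_c(\gamma)\in(0,1)$, with $\rho_c/\gamma\to4/\pi$ as $\gamma\to0$. They have the following properties.

* For $|\rho|>1$, a hyperbolic running cycle attracts every orbit.
* For $\gamma>\gamma_*$ and $|\rho|<1$, there is neither a cycle nor a separatrix loop.
* For $\gamma>\gamma_*$ and $|\rho|=1$, the saddle-node lies on a smooth, globally attracting invariant circle tangent to its centre direction.
* For $\gamma<\gamma_*$, the saddle has a loop around the cylinder at $|\rho|=\rho_c$. There is an attracting running cycle for $|\rho|>\rho_c$, and neither a cycle nor a loop for $|\rho|<\rho_c$.

We define

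$$L_m=\tfrac12m^2a_m\Omega\Omega',\qquad C_m=\frac{\sigma^2}{\gamma_*^2L_m},\qquad C=\min_{m\ \mathrm{odd}}C_m. \tag{6}$$

The minimum exists because $C_m\to\infty$.

### B. Classification of the transitions

We say that Eq. (2) *has a strange attractor* if its flow has a compactly supported ergodic Sinai–Ruelle–Bowen (SRB) measure with a positive Lyapunov exponent.

**Theorem 1.** *Let $b\ge1$.*

*(a) Suppose Eq. (2) has a strange attractor along a sequence of parameters with $\mu\to0$, $f/\mu^2\to\kappa<\infty$ and $\omega\to\omega_\infty\in[0,\infty]$. Then $\omega_\infty=m\Omega$ for some odd $m$, and $\kappa\ge C_m$.*

*(b) There is $m_0(b)$ with the following property. Let $m\ge m_0(b)$ be odd, let $C_m<\kappa_1<\kappa_2$, and let $\mu$ be sufficiently small. Then, for all but finitely many $f\in[\kappa_1\mu^2,\kappa_2\mu^2]$, Eq. (2) has a Hénon-like strange attractor for a positive measure set of frequencies $\omega=m\Omega+O(\mu)$. It has infinitely many stable periodic solutions for a residual subset of some interval of such frequencies.*

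*(c) For all $b$ outside a countable set, one can take $m_0(b)=1$.*

Let $f_c(\mu)$ be the infimum of the amplitudes that give a strange attractor at some frequency. Theorem 1 yields

$$C\le\liminf_{\mu\to0}\frac{f_c(\mu)}{\mu^2}\le\limsup_{\mu\to0}\frac{f_c(\mu)}{\mu^2}<\infty\qquad\text{for every }b\ge1, \tag{7}$$

and $f_c(\mu)\sim C\mu^2$ for all $b$ outside a countable set.

The chaotic frequencies in (b) lie near the loop $|\rho|=\rho_c$. On the outer side of this layer, an attracting torus coexists with the locked orbit. On the inner side, every orbit near the limit cycle tends to a periodic one.

For $|\alpha|=\beta$ we have a further result in the principal resonance. Let $\mathsf E$ be the complete elliptic integral of the second kind. Let $\omega_*\approx0.838$ be the frequency of the orbit (3) with $K=2\mathsf E$.

**Theorem 2.** *Let $b=1$. On the set $\omega>\omega_*$, $\omega\ne\Omega(h)$, there is a positive continuous function $f_0(\omega)$ with the following property. For almost every $(f,\omega)$ with $0<f<f_0(\omega)$, the principal resonance zone contains a strange attractor for a positive measure set of $\mu$.*

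## III. PERTURBATIVE ANALYSIS

We use two known tools.

*Near-identity maps* (cf. [15]). Let $P=\mathrm{id}+\epsilon\tilde X$ be holomorphic on a fixed domain, with $\tilde X$ close to a vector field $X$ that has a hyperbolic saddle. Then $P^{\lfloor1/\epsilon\rfloor}$ is within $O(\epsilon+\|\tilde X-X\|)$ of the time-one map of $X$. By the stable manifold theorem, $P$ has a saddle. Compact pieces of its separatrices are holomorphic, analytic in parameters, and within the same order of those of $X$.

*Tangency theorem.* Consider a real-analytic one-parameter family of planar diffeomorphisms with a saddle. Assume that the multipliers satisfy $0<\Lambda_s<1<\Lambda_u$ and $\Lambda_s\Lambda_u<1$, and that $\log\Lambda_s/\log\Lambda_u$ is not constant. Suppose that arcs of the two separatrices are graphs over an interval $J$, and that their difference

* never vanishes at the ends of $J$,
* has no zero for one parameter value, and
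* changes sign on $J$ for another.

Then the family contains a generically unfolding quadratic homoclinic tangency (Takens [16]). Hence it has Hénon-like attractors with SRB measures for a positive measure set of parameters [17,18]. It also has infinitely many sinks for a residual subset of a parameter interval [19].

### A. The return map

Start at $x=0$, $y=\sqrt{2E}$, with forcing phase $\omega t=\tau$. Follow the orbit to the next zero of $x$, and apply the symmetry $(x,y,\tau)\mapsto(-x,-y,\tau-\pi)$. This defines an analytic map $P$ whose square is the Poincaré map. In the variable $\theta=\tau+\omega T(E)/4$ (mod $2\pi$), and for bounded $\omega$, it is

$$\begin{aligned}\theta'&=\theta+\tfrac12\omega T(E)-\pi+O(f+\mu|M|+\mu^2),\\ E'&=E+\tfrac12\mu M(E)+fB\sin\theta+O(\mu^2|M|+\mu^3+\mu f+f^2).\end{aligned} \tag{8}$$

Here $B(E,\omega)=\omega\int_{-T(E)/4}^{T(E)/4}x_0\cos\omega t\,dt$. The leading terms come from integrating $\dot E=\mu(b-x^2)y^2+fy\cos\omega t$ along (3).

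The factors $|M|$ in the errors come from time reversal. For $f=0$ write $E'=g_\mu(E)$. Then $g_{-\mu}=g_\mu^{-1}$, and the flight time satisfies $\mathcal T(E,\mu)=\mathcal T(g_\mu(E),-\mu)$. So the $\mu^2$ coefficient of $g_\mu$ is $MM'/8$, and the $\mu$ coefficient of $\mathcal T$ is $MT'/8$.

At resonance, (4) gives $B=m\pi a_m/2$. Put

$$\varepsilon=\tfrac12T\sqrt{L_mf},\qquad \varepsilon v=\tfrac12\omega T(E)-m\pi,\qquad \gamma=\frac{\mu\sigma}{\sqrt{L_mf}},\qquad \delta=\frac{\omega-m\Omega}{\sqrt{L_mf}}.$$

For bounded $v,\gamma,\delta$, Eq. (8) becomes

$$P=\mathrm{id}+\varepsilon X+O(\varepsilon^2),\qquad X=\big(v,\,-\sin\theta-\gamma(v-\delta)\big), \tag{9}$$

and is analytic in $(\theta,v,\varepsilon,\gamma,\delta)$. The field $X$ is (5) with $\rho=\gamma\delta$.

### B. Below the threshold

We prove Theorem 1(a). An SRB measure has entropy equal to its positive exponent. By Ruelle's inequality for the reversed flow, the sum $\mu(b-\langle x^2\rangle)$ of its exponents is at most zero. So the measures in (a) have positive entropy and satisfy $\langle x^2\rangle\ge b$.

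#### 1. Location of the attractor

Averaging Eq. (2) over any compactly supported invariant measure gives $\langle x^3-x\rangle=0$. Therefore

$$1-\langle x^2\rangle=\langle(x-1)^2(x+1)\rangle. \tag{10}$$

Thus $\langle x^2\rangle<1$ for any nonconstant motion confined to $x>0$, and by symmetry to $x<0$. Applied to the unperturbed ovals inside a well, this gives $M'>0$, and hence $M>0$ there.

Averaging the time derivatives of $xy$, $x^3y$ and $E$ gives

$$\begin{gathered}\langle y^2\rangle=\langle x^4-x^2-fx\cos\omega t\rangle,\qquad 3\langle x^2y^2\rangle=\langle x^6-x^4-fx^3\cos\omega t\rangle,\\ \langle(x^2-b)y^2\rangle=(f/\mu)\langle y\cos\omega t\rangle.\end{gathered}$$

These identities bound $\langle x^6\rangle$ and $\langle y^2\rangle$ along our sequence. So a subsequence of the measures, projected to the $(x,y)$ plane, converges to a probability measure $\nu$ with $\int x^2d\nu\ge b$. This $\nu$ is invariant under the unperturbed flow.

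Averaging the time derivative of a function of $E$ shows that $\int g(E)(b-x^2)y^2d\nu=0$ for every compactly supported continuous $g$. Hence $\nu$ is carried by the three equilibria and the curve $E=h$.

Suppose $\nu$ gives positive mass to $(1,0)$ or $(-1,0)$. Each turn near $E=-1/8$ raises $E$ by $\mu M+O(\mu^2)>0$, so backward orbits starting near that point stay in its well. By ergodicity the SRB measures then lie in the well, contradicting (10). Since $\int x^2d\nu>0$, the measure $\nu$ must give positive mass to $E=h$.

Near that level $|E'-h|\le(1-c\mu)|E-h|+O(\mu^2)$ for some $c>0$, uniformly in $\omega$. By ergodicity again, the measures induced on the section lie in an annulus $E=h+\mu s$ with $s$ bounded.

#### 2. Regular motion in the annulus

First let $\omega_\infty<\infty$. Let $\Delta\in(-\pi,\pi]$ equal $\omega T/2-\pi$ modulo $2\pi$. By (8), with errors in the $C^1$ norm,

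$$\theta'=\theta+\Delta+\tfrac12\mu\omega T's+o(\mu),\qquad s'=s-\tfrac12\mu\sigma Ts+\mu\kappa B\sin\theta+o(\mu). \tag{11}$$

If $\kappa=0$, the sine term is absent. If $|\Delta|/\mu\to\infty$, it is removed by the change $s\mapsto s-\psi(\theta)$, where $\psi$ is the sinusoid solving $\psi(\theta+\Delta)-\psi(\theta)=\mu\kappa B\sin\theta$. Since $\psi=O(\mu/|\Delta|)$, the errors remain $o(\mu)$.

In both cases a subsequence of $P^{\lfloor1/\mu\rfloor}$ converges in $C^1$ to a map
$$(\theta,s)\mapsto(\theta+c_1+c_2s,\ e^{-\sigma T/2}s).$$
Its attracting circle is normally hyperbolic and therefore persists [20]. The measures lie on a circle, so they have zero entropy, a contradiction.

If $\omega_\infty=\infty$, replace $y$ by $y-(f/\omega)\sin\omega t$. The time-dependent terms and their $(x,y)$-derivatives become $O(f/\omega)=o(\mu^2)$. The derivative of a solution with respect to the initial time is minus its derivative with respect to the initial point, applied to the vector field. So the return map in the variables $(t,E)$ is $o(\mu^2)$-close in $C^1$ to the unforced one. The preceding argument applies, with $t$ taken modulo a multiple of $2\pi/\omega$ close to 1.

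After passing to a subsequence, the remaining case is $\kappa>0$ and $\Delta=O(\mu)$. Then $\omega_\infty=m\Omega$ with $m$ odd, and (9) holds with $\delta$ convergent and $\gamma\to\sigma/\sqrt{L_m\kappa}$. If $\kappa<C_m$, this limit exceeds $\gamma_*$.

By Sec. II A, the chain recurrent set of the limiting field is then either two hyperbolic equilibria or a normally hyperbolic attracting circle. This includes $|\rho|=1$, where the only invariant measure on the circle has tangential exponent $0$ and normal exponent $-\gamma$. Both structures persist for $P^{\lfloor1/\varepsilon\rfloor}$ and force zero entropy. Hence $\kappa\ge C_m$. ∎

### C. Above the threshold

Fix $\gamma_1<\gamma_*$. Let $0\le\gamma\le\gamma_1$, and let $\delta$ be near $\delta_c(\gamma)=\rho_c(\gamma)/\gamma$, where $\delta_c(0)=4/\pi$. For small $\varepsilon$, the upper ($v>0$) separatrices of (9) are graphs $V^u,V^s$ over $[-1,1]$. Put $D=V^u-V^s$. The lower separatrices, for $\delta$ near $-\delta_c$, are treated in the same way.

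For the flow of $X$, the function $q=V\partial_\rho V$ satisfies $dq/d\theta=1-\gamma q/V$ and vanishes at the saddle. Therefore

$$\partial_\rho V^u>0>\partial_\rho V^s. \tag{12}$$

**Lemma 1.** *There are analytic functions $\delta_\pm(\varepsilon,\gamma)$, defined for $0<\varepsilon\le\varepsilon_1$ and $0\le\gamma\le\gamma_1$, which tend to $\pm\delta_c$ as $\varepsilon\to0$. For $\delta$ in a fixed neighbourhood of $\pm\delta_c$, the identity $D\equiv0$ implies $\delta=\delta_\pm(\varepsilon,\gamma)$.*

*Proof.* Let $P_0$ be the map with the same $\varepsilon,\delta$ and with $\gamma=0$. By the Poincaré–Cartan invariant, $P_0$ preserves loop integrals of $E\,d\tau$. Hence it preserves those of
$$\lambda=\frac{\omega T'}{2\varepsilon}(E-h)\,d\theta=(v-\delta+O(\varepsilon))\,d\theta .$$
By (9), the form $(P^*\lambda-P_0^*\lambda)/(\varepsilon\gamma)$ is analytic in all the parameters, and equals $(\delta-v)d\theta$ at $\varepsilon=0$.

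Let $\Phi$ be its integral over the closed curve made of the two separatrices, joined by a vertical segment at $\theta=0$. If $D\equiv0$, this curve is invariant and $\Phi=0$.

As $\varepsilon\to0$, $\Phi$ converges with its $(\gamma,\delta)$-derivatives to $\Phi_0=\oint(\delta-v)d\theta$. At $\gamma=0$ we have $\Phi_0=2\pi\delta-8$. For $\gamma>0$ the energy balance of (5) gives $2\gamma\Phi_0=V^u(0)^2-V^s(0)^2$. With (12), this shows that $\delta_c$ is a simple zero of $\Phi_0$ for every $\gamma\in[0,\gamma_1]$. The implicit function theorem gives $\delta_+$, and likewise $\delta_-$. ∎

Call the resonance $m$ *split* if, for one of the two signs, $D\not\equiv0$ at $(\varepsilon,\gamma,\delta)=(\varepsilon,0,\delta_\pm(\varepsilon,0))$ for arbitrarily small $\varepsilon$. This is a property of the undamped equation.

**Lemma 2.** *The conclusion of Theorem 1(b) holds for every split resonance.*

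*Proof.* Say the sign is $+$, and take $\gamma_1=\sigma/\sqrt{L_m\kappa_1}<\gamma_*$. Fix $\varepsilon_2\le\varepsilon_1$ and $\theta_0$ such that $D(\theta_0)\ne0$ at $(\varepsilon_2,0,\delta_+)$. Let $f_2$ be the amplitude corresponding to $\varepsilon_2$.

For fixed $\mu$, consider the analytic path
$$f\mapsto\big(\varepsilon,\gamma,\delta_+(\varepsilon,\gamma)\big),\qquad \kappa_1\mu^2\le f\le f_2 .$$
At $f=f_2$ we have $\gamma=O(\mu)$, so $D(\theta_0)\neq0$ there when $\mu$ is small. Thus $D(\theta_0)$ has finitely many zeros on the path. For every other $f$, Lemma 1 shows that $D\not\equiv0$ for all $\delta$ near $\delta_c$.

Take such an $f\le\kappa_2\mu^2$. Now $\gamma$ lies in a compact part of $(0,\gamma_*)$, and $\varepsilon=O(\mu)$. Vary $\omega$ so that $\delta$ crosses a fixed small interval about $\delta_c$. By (12), $\partial_\delta D>0$, and $D$ passes from everywhere negative to everywhere positive.

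Consider the first $\delta$ at which $\max D=0$. Zeros of $D$ propagate along orbits, so one of them lies inside $(-1,1)$. It is isolated because $D\not\equiv0$. A small interval $J$ around it, with $\delta$ slightly below and above this value, satisfies the three crossing conditions of the tangency theorem.

The multipliers are $1+\varepsilon l_\pm+O(\varepsilon^2)$, where
$$l_++l_-=-\gamma,\qquad l_+l_-=-\sqrt{1-\gamma^2\delta^2}.$$
Their product is less than one. The ratio of their logarithms is analytic in $\delta$ and takes different values at the two ends of the interval. The tangency theorem therefore applies. ∎

At the two ends of the $\delta$-interval, the field $X$ is structurally stable. This gives the regular regimes described in Sec. II B.

### D. Splitting of the separatrices

It remains to show that resonances are split. In this subsection $\mu=0$.

#### 1. A consequence of coincidence

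Passing to a limiting map near a complex singularity of the separatrix is Lazutkin's idea; see [21]. We need only a qualitative version, which we prove.

Put $\phi=\theta+\pi$, $u=\varepsilon v$ and $\zeta_\pm=\varepsilon^2e^{\pm i\phi}$. Here $\varepsilon$ is computed at the level $E_r$ defined by $\omega=m\Omega(E_r)$. Solutions depend holomorphically on the two coefficients $fe^{\pm i\tau}$ of the force. Hence $P$ has the form

$$u'=u+\frac{\zeta_+-\zeta_-}{2i}+p,\qquad \phi'=\phi+u+q. \tag{13}$$

For some constant $N$, the functions $p,q$ of $(u,\zeta_+,\zeta_-)$ are holomorphic on the polydisc of radius $1/N$ and satisfy
$$|q|\le N|\zeta|,\qquad |p|\le N|\zeta|(|u|+|\zeta|),\qquad |\zeta|=|\zeta_+|+|\zeta_-|.$$

Setting $\zeta_-=0$ and $\zeta_+=\zeta$ gives the *inner map*
$$F(u,\zeta)=\Big(u+\frac{\zeta}{2i}+p,\ \zeta e^{i(u+q)}\Big).$$
By a *parabola* of $F$ we mean an invariant analytic curve $\zeta=cu^2+O(u^3)$ with $c\ne0$. Invariance forces $c=-1$.

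Introduce coordinates $(z,W)$ by
$$e^{i\phi/2}=-\coth\frac{\varepsilon z}2,\qquad W=\tfrac12(u^2+\zeta_++\zeta_-)-\varepsilon^2.$$
We use the branch $u=u_0\sqrt{1+2W/u_0^2}$, where $u_0=d\phi/dz=2i\varepsilon/\sinh\varepsilon z$. The real separatrices of the pendulum are $W=0$, $\mathrm{Im}\,z=\pm\pi/(2\varepsilon)$. At $\varepsilon=0$ these formulas become $\zeta=4/z^2$ and $W=(u^2+\zeta)/2$.

**Lemma 3.** *(i) If the resonance $m$ is not split, the inner map at $E_r=h$ has a parabola.*

*(ii) Every parabola of an inner map extends to a graph $W=G(z)$ over $|z|>R$ with $|G|\le A|z|^{-3}$. The constants $R$ and $A$ depend only on $N$.*

*Proof. Extension.* Consider the two wedges
$$\mathrm{Re}\,z+\Big|\mathrm{Im}\,z\mp\frac\pi{2\varepsilon}\Big|<\frac\pi{2\varepsilon}-R,\qquad \mathrm{Re}\,\varepsilon z>-L-1,$$
with $L$ and $R$ large. Let $d(z)$ be the distance to $\{0,\pm i\pi/\varepsilon\}$. On the wedges, $R/\sqrt2\le d=O(1/\varepsilon)$, $|u_0|\asymp1/d$ and $\zeta_\pm=O(d^{-2})$. For $|W|\le d^{-5/2}$, Eq. (13) gives

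$$z'=z+1+O(d^{-1/2}),\qquad W'=W+O(d^{-4}). \tag{14}$$

Indeed, the two terms of order $d^{-3}$ in $W'-W$ are $u(\zeta_+-\zeta_-)/(2i)$ and $iu(\zeta_+-\zeta_-)/2$, and they cancel.

Where $\mathrm{Re}\,\varepsilon z<-L$, the local unstable manifold is a holomorphic graph $W=G(z)=O(\varepsilon^3)$. We extend it to the right in steps of $1/2$, keeping $|G|\le d^{-5/2}$. For a new point $z$, the disc of radius $1/4$ about $z-1$ lies in the part of the wedge already covered. By (14) and Rouché's theorem, exactly one point of the graph over this disc is mapped to a point over $z$. This defines $G(z)$ holomorphically.

The successive preimages satisfy $|z_j-(z-j)|\le j/4$. The sides of the wedge have slope $\pm1$, so $d(z_j)\ge c(d(z)+j)$ with $c>0$. Summing (14) gives $|G|\le Ad^{-3}$, with $A$ independent of $R$. For large $R$ this closes the induction.

The inverse map gives stable graphs on the mirror wedges. Let $\varepsilon\to0$. By Montel's theorem we obtain four $F$-invariant graphs, each with $|G|\le A|z|^{-3}$:
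$$G^u_\pm\ \text{ on }\ \mathrm{Re}\,z\mp\mathrm{Im}\,z<-R,\qquad G^s_\pm\ \text{ on }\ -\mathrm{Re}\,z\mp\mathrm{Im}\,z<-R.$$
Any inner map has such graphs, since we may take $p,q$ in (13) independent of $\zeta_-$.

*Uniqueness.* Let $G_1,G_2=O(|z|^{-3})$ be invariant graphs over a far sector about the negative real axis. Cauchy's estimates give
$$\partial_WW'=1+O(|z|^{-3/2}),\qquad \partial_Wz'=O(|z|^2),\qquad G_2'=O(|z|^{-4}).$$
So along a backward orbit on the first graph, $G_1-G_2$ changes by factors $1+O(|z_j|^{-3/2})$. Their product converges, while $G_1-G_2\to0$. Hence $G_1=G_2$. The same argument works on the right. In particular, $G^u_+=G^u_-$ and $G^s_+=G^s_-$ on their overlaps.

*Proof of (i).* If $m$ is not split, the upper separatrices coincide along one sequence $\varepsilon\to0$ and the lower ones along another. In both cases $E_r\to h$. By the identity theorem, $G^u_\pm=G^s_\pm$ on their overlaps. The four graphs then form a single function, holomorphic near $z=\infty$ and of order $z^{-3}$. Its graph is a parabola.

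*Proof of (ii).* Near $z=\infty$, a parabola is a graph $W=O(z^{-3})$. By uniqueness it agrees with each of the four graphs, and their domains cover $|z|>R$. ∎

#### 2. High subharmonics

**Lemma 4.** *For every $b\geq1$, all sufficiently large odd $m$ are split.*

*Proof.* The inner map is the half-period return map, composed with the sign symmetry, of
$$\ddot x=x-x^3+\xi,\qquad \dot\xi=i\omega\xi,\qquad \omega=m\Omega,$$
along the orbit $x_0$ of energy $h$. Moving the section and deforming the time path, without crossing poles of $x_0$, changes this map by an analytic conjugacy that preserves $\xi=0$. The existence of a parabola is unaffected.

Put $s=t-iK'/\ell$. Then $x_0\sim-i\sqrt2/s$ near $s=0$, and $x_0=0$ at $s_\pm=\pm T/4+iK'/\ell$. Move the endpoints $t=\pm T/4$ vertically to $s_\pm$. Join them by a path $\Gamma$ which runs straight from $s_-$ towards $0$, passes below $0$ on the circle $|s|=1/\omega$, and runs straight out to $s_+$. On $\Gamma$ we have $|y_0|\asymp|s|^{-2}$, where $y_0=\dot x_0$, and $e^{i\omega s}=O(e^{-c\omega|s|})$.

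Parametrize a perturbed solution by $x=x_0(s)$. Write its energy as $h+U/\omega$ and its time delay as $Y/\omega$, with $Y(s_-)=0$. Then $\xi=\omega^{-2}Ze^{i\omega s+iY}$ for a constant $Z$. From $dE=\xi\,dx$ and $dt=dx/y$ we get, for bounded $U$,

$$\frac{dU}{ds}=Z\,j(s)e^{iY},\qquad \frac{dY}{ds}=-\frac U{y_0^2}+O(\omega^{-1}),\qquad j=\frac{y_0e^{i\omega s}}{\omega}. \tag{15}$$

As $m\to\infty$, the integral $\int_\Gamma|j||ds|$ stays bounded, and the contribution of $|s|>\omega^{-1/2}$ tends to zero. By residues, $\int_\Gamma j\,ds\to j_0=-2\sqrt2\pi i$.

So $U$ changes by $o(1)$ outside the disc $|s|\le\omega^{-1/2}$, and $Y$ changes by $o(1)$ inside it. This keeps the solution bounded, uniformly for bounded $(U,Z)$. The return map converges locally uniformly to
$$U'=U+j_0Ze^{-iUI_-},\qquad Z'=Ze^{-iUI_--iU'I_+}.$$
Here $I_-=\int_{s_-}^0y_0^{-2}ds$ and $I_+=\int_0^{s_+}y_0^{-2}ds$, and we used $-e^{i\omega T/2}=1$. Differentiating the half period $\int dx/y$ with respect to $E$ gives $I_-+I_+=-T'/2\ne0$.

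In the variables $u=T'U/2$ and $\zeta=iT'j_0Ze^{-iUI_-}$, the limit is the semistandard map

$$S:\qquad u'=u+\frac{\zeta}{2i},\qquad \zeta'=\zeta e^{iu'}. \tag{16}$$

For finite $m$, use $u=\omega[T(h+U/\omega)-T(h)]/2$, and adjust the constant in $\zeta$ so that $\partial_\zeta u'=1/(2i)$ at the origin. This gives inner maps with a common constant $N$ which converge to $S$. If infinitely many $m$ were not split, Lemma 3 and Montel's theorem would give $S$ a parabola.

We exclude this by Ushiki's argument [22]. On a parabola, $S$ acts as $u\mapsto u+iu^2/2+\cdots$. A repelling Fatou coordinate gives an injective immersion $\psi$ of a left half-plane into the parabola, with $S\psi(z)=\psi(z+1)$. Since $S$ is an automorphism of $\mathbb C^2$, this extends to an injective immersion of $\mathbb C$ which omits the origin.

Let $\mathcal R$ be the Riemann surface of all germs of smooth curves obtained by analytic continuation of the parabola. It contains a copy of $\mathbb C$, and also the germ at the origin. By uniformization, a connected Riemann surface that properly contains $\mathbb C$ is the sphere. But the natural map $\mathcal R\to\mathbb C^2$ is holomorphic and nonconstant, a contradiction. ∎

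Lemmas 2 and 4 prove Theorem 1(b).

#### 3. Resonances of fixed order

Fix an odd $m$ and put $\omega=m\Omega(E_r)$. The function $D$ for the upper separatrices is analytic on a connected region $\mathcal U=\{E_r>0,\ 0<f<f_0(E_r)\}$, with $f_0$ continuous.

**Lemma 5.** *$D$ does not vanish identically on $\mathcal U$.*

*Proof.* Suppose that it does. We continue the coincidence until the resonance zone reaches the figure-eight. Put $E=E_rw$ and $f=\chi E_r/(\pi\sqrt2)$, and let $E_r\to0$. Since $T(E)/2=\log(16/E)+o(1)$, we have $\omega\sim m\pi/\log(1/E_r)$.

*The map.* By a single swing we mean an orbit segment on which $x$ rises from $0$ to a maximum and falls back to $0$. On the outgoing stretch $0\le x\le1$, the equation $dE/dx=f\cos\tau$ gives
$$y^2=2E+x^2-x^4/2+O(fx).$$
So the force changes the travel time by $O(f|E|^{-1/2})$. The same holds on the incoming stretch, with $E'$ in place of $E$. The part $x\ge1$ is a regular perturbation.

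Integration by parts gives $E'-E=f\omega\int x\sin\tau\,dt$. Along the swing $\tau-\theta=O(\omega(1+|\log x|))$, and $x/y$ is bounded for $x\le1$. By dominated convergence, the integral tends to $\sin\theta\int\sqrt2\,\mathrm{sech}\,t\,dt=\pi\sqrt2\sin\theta$. Hence

$$\begin{aligned}w'&=w+\omega\chi(\sin\theta+o(1)),\\ \theta'&=\theta+\tfrac12\omega[T(E_rw')-T(E_r)]+\omega\chi\,o(1)=\theta-\omega(\log w'+o(1)).\end{aligned} \tag{17}$$

These estimates are uniform for bounded complex $\theta,\chi$ and for $w$ in compact subsets of $\mathrm{Re}\,w>0$. They are also uniform for real single swings with $\sqrt{E_r}\le w,w'\le1$, because then $f/\sqrt E$ and $f/\sqrt{E'}$ are $O(E_r^{1/4})$.

The limiting flow has the separatrix
$$w\log w-w+1=\chi(1+\cos\theta).$$
The upper separatrix is the branch $w<1$, and it reaches $w=0$ when $\chi\ge1/2$.

Put $a=1/20$ and $\chi_1=1/(1+\cos(a/2))$. For small $E_r$ and $0<\chi\le\chi_1$, the unstable and stable branches of (17) are graphs from their saddles to $\theta=-3a/4$ and $\theta=3a/4$ respectively, analytic in $\chi$. For $\chi\le0.49$ both extend over $[-1,1]$. Uniformity as $\chi\to0$ follows on putting $w=1+\sqrt\chi\,\tilde v$, which makes (17) a near-identity map with step $\omega\sqrt\chi$. By our assumption and analyticity, the two branches coincide for all $\chi\le0.49$.

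*Continuation to $\chi_1$.* Call a pair $(\chi,\theta_0)\in[0.48,\chi_1]\times[-2a,-a]$ *good* if the point of the unstable graph over $\theta_0$ reaches the stable graph over $[a,2a]$ by single swings with $\sqrt{E_r}\le w\le1/2$. All pairs with $\chi\le0.49$ are good.

A good orbit starts with $w<0.1$. Each step raises $\theta$ by at least $0.6\omega$ and raises $w$ by at most $0.6\omega$. The total advance of $\theta$ is at most $4a$. So the orbit has at most $7a/\omega$ steps, and (17) improves its bounds to $E_r^{1/4}\le w\le0.3$.

The bound on the number of steps shows that the good set is closed. Near a good pair, the improved bounds show that the orbits remain defined and analytic up to an iterate with $\theta\in(a,2a)$. The vertical distance from that iterate to the stable graph is analytic, and it vanishes exactly at the good pairs. So the interior of the good set is also closed. By connectedness, every pair is good.

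*Contradiction at $\chi_1$.* Now the limiting separatrix meets $w=0$ at $\theta=-a/2$. Fix a small $\eta>0$. For small $E_r$, the unstable graph extends to a point $Q$ with $w=\eta+o(1)$ and $\theta<-a/2$. By goodness, the unstable curve continues beyond $Q$ until $\theta\ge a$.

Put $c=\frac18\sin(a/4)$. Let $Q'$ be the first point after $Q$ at which $\theta=-a/4$ or $w=c\omega$. Up to $Q'$, each step lowers $w$ by at least $2c\omega$. So the $j$th preimage of $Q'$ has $w\ge(2j+1)c\omega$, and the preimages pass $Q$ within $\eta/(c\omega)$ steps.

Summing (17), the advance of $\theta$ over these steps is $O(\eta\log(1/\eta))$, which is less than $a/4$. Thus $\theta(Q')<-a/4$ and $w(Q')=c\omega$. The next step gives $w<0$, contradicting goodness. ∎

*Proof of Theorem 1(c).* By Lemma 5, the coincidence set lies in the zero set of a nonzero real-analytic function on $\mathcal U$. That zero set is a countable union of points and analytic arcs.

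If $m$ is not split for some $b$, the coincidence set contains the curve $\delta=\delta_+(\varepsilon,0)$ for small $\varepsilon$. This curve is an analytic graph $\omega=\omega_b(f)$ with $\omega_b(0+)=m\Omega(h(b))$. By Baire's theorem it contains an open piece of one of the arcs.

Different values of $b$ give different $h(b)$. By the identity theorem, their curves share no open piece. So only countably many $b$ are exceptional for each $m$, and Lemma 2 applies to all the others. ∎

### E. The principal resonance at $|\alpha|=\beta$

*Proof of Theorem 2.* Let $\omega=\Omega(E_r)$. Along (3),

$$\langle x_0^2\rangle=2\ell^2(\mathsf E/K-1+k^2). \tag{18}$$

This exceeds 1 exactly when $K<2\mathsf E$, that is, when $\omega>\omega_*$.

Scale (8) about $E_r$, with $\mu=O(f)$. The limiting field is (5) with $\gamma=0$ and $\rho=-\mu M(E_r)/(2fB)$, where $M(E_r)\ne0$. For small $f$, Eq. (12) shows that $D$ is strictly monotone in $\mu$, and that it has no zero when $|\rho|$ reaches a small fixed value.

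By Lemma 5, $D\not\equiv0$ at $\mu=0$ for almost every $(f,\omega)$. It then takes both signs, since $P_0$ preserves $\oint E\,d\tau$. So, as $\mu$ decreases, the first contact of the separatrices occurs at some $\mu>0$. By monotonicity $D\not\equiv0$ there, and the crossing conditions follow as in Lemma 2.

The product of the multipliers is $\exp[\mu\int(1-x^2)dt]$. By (18) it is less than one for $\mu>0$, and it equals one at $\mu=0$. So the ratio of their logarithms is not constant, and the tangency theorem applies. ∎

## IV. COMPARISON WITH THE NUMERICAL PHASE DIAGRAM

For $b=1$, the equation $M(h)=0$ reduces to $\langle x_0^2\rangle=16h/(12h-1)$. With (18) and tabulated elliptic integrals, this gives
$$k^2\approx0.710,\quad \Omega\approx1.16,\quad \sigma\approx0.436,\quad L_1\approx0.261,\quad C=C_1\approx0.51 .$$

When $|\alpha|=\beta$, the ratio $f/\mu^2$ is the same in Eqs. (1) and (2). In the units of [3], the free frequency is $0.82$ and $\omega_*$ is $0.59$. Theorem 2 therefore concerns most of the range $0.4<\omega<1$ scanned there.

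Table I compares the leading-order formulas with the observations of [3]. The comparison is indicative only, since the theorems do not say how small $\mu$ must be.

**Table I.** Principal resonance at $\mu=0.1$, in the units of [3].

| Amplitude | Observed in [3] | Leading-order formulas |
|---|---|---|
| $f=0.00173$ | Locking by a saddle-node on the torus at $\omega=0.83$ | $\gamma\approx2.0>\gamma_*$; saddle-node on the torus at $\omega\approx0.83$ |
| $f\approx0.005$ | No chaos reported | $\gamma=\gamma_*$, that is, $f=C\mu^2$ |
| $f=0.05$ | Jump between separated attractors near $\omega=1.0$ | $\gamma\approx0.38<\gamma_*$; coexistence beyond the loop at $\omega\approx0.97$ |

The two kinds of locking reported in [3] thus lie on opposite sides of $C\mu^2$. Chaos was seen there only for $f>0.115$. We expect the chaotic layers near the threshold to be exponentially thin, which would explain why a frequency scan misses them.

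## V. CONCLUSIONS

For $\beta\ge|\alpha|$ and weak damping, strange attractors first appear in the double well DVP oscillator at a forcing amplitude of exact order $\mu^2$. This is one power of $\mu$ below the Melnikov threshold. The transition from torus motion through chaos to periodic motion, observed in [3], is thereby proved to occur at amplitudes that tend to zero with the damping.

The lower bound $C\mu^2$ holds asymptotically for all frequencies and in the whole phase space. It is attained for all but countably many ratios $\beta/|\alpha|$.

For $|\alpha|=\beta$ we have proved the order $\mu^2$, the exact constant in all but finitely many odd resonances, and the existence of strange attractors in the principal resonance. We have not excluded that this particular ratio belongs to the countable exceptional set. By Lemmas 2 and 3, the equality $f_c\sim C_1\mu^2$ at $|\alpha|=\beta$ would follow if the single inner map with $m=1$ had no parabola.

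## References

[1] Y. Ueda and N. Akamatsu, IEEE Trans. Circuits Syst. **28**, 217 (1981).

[2] W. Szemplińska-Stupnicka and J. Rudowski, Phys. Lett. A **192**, 201 (1994).

[3] A. Venkatesan and M. Lakshmanan, Phys. Rev. E **56**, 6321 (1997).

[4] S. Rajasekar, S. Parthasarathy and M. Lakshmanan, Chaos Solitons Fractals **2**, 271 (1992).

[5] A. D. Morozov and O. S. Kostromina, arXiv:1412.1126.

[6] A. D. Morozov and L. P. Shilnikov, J. Appl. Math. Mech. **47**, 327 (1983).

[7] Q. Wang and L.-S. Young, Commun. Math. Phys. **240**, 509 (2003).

[8] Q. Wang and W. Ott, arXiv:0802.4283.

[9] J. E. Massetti, arXiv:2306.13476.

[10] H. Broer, R. Roussarie and C. Simó, Ergodic Theory Dynam. Systems **16**, 1147 (1996).

[11] M. Guardia, arXiv:1204.2784.

[12] I. Baldomá, D. Gil-Rams and P. Martín, arXiv:2611.19842.

[13] J. Carr, *Applications of Centre Manifold Theory* (Springer, 1981), Ch. 4; J. Guckenheimer and P. Holmes, *Nonlinear Oscillations, Dynamical Systems, and Bifurcations of Vector Fields* (Springer, 1983), Sec. 7.3.

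[14] F. Tricomi, Ann. Scuola Norm. Sup. Pisa **2**, 1 (1933); M. Urabe, J. Sci. Hiroshima Univ. A **18**, 379 (1955); M. Levi, F. C. Hoppensteadt and W. L. Miranker, Quart. Appl. Math. **36**, 167 (1978).

[15] E. Fontich and C. Simó, Ergodic Theory Dynam. Systems **10**, 319 (1990).

[16] F. Takens, Bol. Soc. Brasil. Mat. **22**, 191 (1992); see also R. Dujardin, arXiv:2306.08160.

[17] L. Mora and M. Viana, Acta Math. **171**, 1 (1993).

[18] M. Benedicks and L.-S. Young, Invent. Math. **112**, 541 (1993); Q. Wang and L.-S. Young, Commun. Math. Phys. **218**, 1 (2001).

[19] S. Newhouse, Publ. Math. IHÉS **50**, 101 (1979); C. Robinson, Commun. Math. Phys. **90**, 433 (1983).

[20] M. Hirsch, C. Pugh and M. Shub, *Invariant Manifolds*, Lecture Notes in Math. 583 (Springer, 1977).

[21] V. G. Gelfreich, Commun. Math. Phys. **201**, 155 (1999).

[22] S. Ushiki, C. R. Acad. Sci. Paris **291**, 447 (1980).
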